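\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathabx}
\usepackage[text={6in,8in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\tower}{\mathcal{T}^+}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\spinc}{\text{Spin}^c}
\newcommand{\HFred}{\mathit{HF}_{red}}
\newcommand{\HFplus}{\mathit{HF}^+}
\newcommand{\hmto}{\widecheck{\mathit{HM}}}
\newcommand{\hsto}{\widecheck{\mathit{HS}}}
\newcommand{\hsbar}{\overline{\mathit{HS}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}

\title{A remark on the parity of reduced Heegaard Floer homology}
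\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hanselman, Kutluhan, and Lidman on the parity of the reduced Heegaard Floer homology of a rational homology sphere with a self-conjugate $\spinc$ structure. The proof is one diagram chase in Lin's Gysin sequence, based on the relation $Q^3=0$. It handles both cases of their theorem at once, and under a weaker hypothesis: the reduced Floer homology has even dimension whenever it vanishes in degrees $d$ and $d-1$, where $d$ is the correction term.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Heegaard Floer homology $\HFplus(Y,\mfs)$ of a $\spinc$ rational homology sphere, introduced by Ozsv\'ath and Szab\'o \cite{OSInvariance, OSGraded}, is a graded $\F[U]$-module, where $\F=\Z/2\Z$ and $U$ lowers degree by two. Write $\tower_{(d)}$ for the tower $\F[U,U^{-1}]/U\cdot\F[U]$, graded so that its bottom element has degree $d$. There is a splitting of graded modules
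\[
\HFplus(Y,\mfs)\cong\tower_{(d)}\oplus\HFred(Y,\mfs),
\]
in which $d=d(Y,\mfs)\in\Q$ is the correction term and $\HFred(Y,\mfs)$ is finite-dimensional over $\F$. For instance, $S^3$ gives $\tower_{(0)}$, and the two orientations of $\Sigma(2,3,7)$ give $\tower_{(0)}\oplus\F_{(0)}$ and $\tower_{(0)}\oplus\F_{(-1)}$.

The geography problem asks which modules of this shape occur. Hanselman, Kutluhan, and Lidman \cite{HKL} found a restriction when $\mfs$ is self-conjugate: a reduced part of odd dimension cannot lie entirely above degree $d$, or entirely below degree $d-1$. Their result has been applied to knot Floer complexes \cite{HKL} and to Stein fillings \cite{LinStein}.

The purpose of this note is to give a simpler proof. The argument looks at only two degrees near the bottom of the tower, and so it proves slightly more.

\begin{theorem}\label{thm:main}
Let $\mfs$ be a self-conjugate $\spinc$ structure on a rational homology sphere $Y$, and let $d=d(Y,\mfs)$. If $\HFred(Y,\mfs)$ vanishes in degrees $d$ and $d-1$, then $\dim_\F\HFred(Y,\mfs)$ is even.
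\end{theorem}

Here $\HFred(Y,\mfs)$ may have elements on both sides of the two excluded degrees. The one-sided cases are the main theorem of \cite{HKL}.

\begin{corollary}[Theorem 1 in \cite{HKL}]\label{cor:hkl}
Let $Y$, $\mfs$, and $d$ be as above. If the support of $\HFred(Y,\mfs)$ lies in degrees greater than $d$, or lies in degrees less than $d-1$, then $\dim_\F\HFred(Y,\mfs)$ is even.
\end{corollary}

\noindent In particular, a one-dimensional $\HFred(Y,\mfs)$ sits in degree $d$ or $d-1$, which is \cite[Corollary 2]{HKL}. The two orientations of $\Sigma(2,3,7)$ show that neither degree can be dropped from the hypothesis of Theorem~\ref{thm:main}.

The idea of passing to monopole Floer homology, moving along the tower by $U^2$, and counting dimensions modulo two in Lin's Gysin sequence is due to \cite{HKL}. There the connecting map of the sequence is left unspecified. The Pin(2)-monopole Floer group $\hsto$ is instead controlled through the calculation of $\hsbar$ and the exact triangle of the three Pin(2) flavors. The proof then computes $\hsto$ in low degrees, runs an induction and a growth argument along the tower, computes $\hsto$ in high degrees, and obtains the second case by Poincar\'e duality. Our observation is that all of these steps can be omitted if one uses that the connecting map is multiplication by $Q$, so that its cube is zero. They are replaced by Lemma~\ref{lem:chase}.

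That description of the connecting map is Lin's, and he used it to compute $\hsto$ in examples \cite{LinTriangle}. Related diagram chases appear in Dai's work on plumbed manifolds \cite{Dai} and in Stoffregen's comparison of the Fr{\o}yshov invariant with Pin(2)-equivariant homology \cite{Stoffregen}. Like the original proof, ours depends on gauge theory. The two results that we quote, both also used in \cite{HKL}, are stated in Section~\ref{sec:background}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Background}
\label{sec:background}

All groups have coefficients in $\F$. The first result identifies $\HFplus$ with the monopole Floer homology $\hmto$ of Kronheimer and Mrowka \cite{KM}.

\begin{theorem}[Main Theorem in \cite{KLT}]\label{thm:klt}
For a rational homology sphere $Y$ with a $\spinc$ structure $\mfs$, there is an isomorphism $\HFplus(Y,\mfs)\cong\hmto(Y,\mfs)$ of relatively graded $\F[U]$-modules.
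\end{theorem}

\noindent The hypothesis of Theorem~\ref{thm:main} measures degrees from the bottom of the tower, so a relatively graded isomorphism is enough.

When $\mfs$ is self-conjugate, Lin \cite{Lin} defines the Pin(2)-monopole Floer homology $\hsto(Y,\mfs)$, an analogue of Manolescu's invariant \cite{Manolescu}. It is a graded module over
\[
\R=\F[[V]][Q]/(Q^3),\qquad \deg V=-4,\quad \deg Q=-1.
\]
The second result relates it to $\hmto(Y,\mfs)$.

\begin{proposition}[Proposition 3.10 in Chapter 4 of \cite{Lin}]\label{prop:gysin}
Let $\mfs$ be a self-conjugate $\spinc$ structure on $Y$. There is a long exact sequence
\[
\cdots\xrightarrow{\,\cdot Q\,}\hsto_j(Y,\mfs)\xrightarrow{\ \iota\ }\hmto_j(Y,\mfs)\xrightarrow{\ \pi\ }\hsto_j(Y,\mfs)\xrightarrow{\,\cdot Q\,}\hsto_{j-1}(Y,\mfs)\xrightarrow{\ \iota\ }\cdots.
\]
The maps are $\R$-linear, where $V$ acts on $\hmto(Y,\mfs)$ as $U^2$ and $Q$ acts on it as zero.
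\end{proposition}

\noindent The sequence is also recorded in this form in \cite[Introduction]{LinTriangle} and \cite[Section 1.1]{Dai}. We need no other information about $\hsto$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Write $M=\hmto(Y,\mfs)$ and $S=\hsto(Y,\mfs)$, and shift both gradings by the same amount so that the tower of $M$ begins in degree zero. By Theorem~\ref{thm:klt} and our hypothesis, $M\cong\tower_{(0)}\oplus N$, where $\dim N=\dim\HFred(Y,\mfs)$ and $N_0=N_{-1}=0$. Choose $n=4k>0$ so large that $N$ vanishes in all degrees $\geq n-2$. Then $M$ agrees with the tower in degrees $-1$, $0$, and $\geq n-2$. Therefore
\[
M_{-1}=M_{n+1}=0,\qquad M_0\cong\F,
\]
and $V^k=U^{2k}$ is injective on $M_n$ and zero on $M_{n-2}$.

\begin{lemma}\label{lem:chase}
The map $Q\colon S_n\to S_{n-1}$ is zero.
\end{lemma}

\begin{proof}
Let $s\in S_n$, and put $t=V^ks\in S_0$. We apply $\ker Q=\operatorname{im}\pi$ three times. First, $Q^3=0$ gives $Q^2s\in\pi(M_{n-2})$. Since $V^k$ kills $M_{n-2}$, it follows that $Q^2t=0$. Second, this gives $Qt\in\pi(M_{-1})=0$. Third, this gives $t\in\pi(M_0)$.

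Because $\pi\iota=0$, the endomorphism $\iota\pi$ of $M_0\cong\F$ has square zero, and so it is zero. Thus $V^k\iota(s)=\iota(t)=0$, and hence $\iota(s)=0$.

By exactness, $s\in QS_{n+1}$. Also $S_{n+1}=QS_{n+2}$, since $M_{n+1}=0$. We conclude that $Qs\in Q^3S_{n+2}=0$.
\end{proof}

By the lemma, the part of the Gysin sequence below degree $n$ is exact on its own:
\[
0\to S_{n-1}\to M_{n-1}\to S_{n-1}\to S_{n-2}\to M_{n-2}\to S_{n-2}\to\cdots.
\]
Its total dimension is finite. Indeed, $Q^3=0$ and $\ker Q=\operatorname{im}\pi$ give
\[
\dim S_j\leq\dim M_j+\dim M_{j-1}+\dim M_{j-2},
\]
and $\bigoplus_{j<n}M_j$ is finite-dimensional. By exactness the total dimension is even. Each $S_j$ with $j<n$ occurs twice, and the tower has $2k$ generators below degree $n$. Hence
\[
\sum_{j<n}\dim M_j=2k+\dim N
\]
is even, and so is $\dim N$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The hypothesis on $\HFred$ enters at exactly two points of Lemma~\ref{lem:chase}. Vanishing in degree $d-1$ takes us from $Q^2t=0$ to $Qt=0$, and vanishing in degree $d$ forces $\iota\pi=0$ on $M_0$. Each orientation of $\Sigma(2,3,7)$ escapes the argument at one of these two points.
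\end{remark}

\end{document}
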